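\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\He}{{\rm He}}
\newcommand{\sS}{{\mathcal S}}

\begin{document}

\title[Gaussian Mixtures with the same Moments]
      {Real Homotopies to count the Gaussian Mixtures
       with the same Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Pearson's method of moments fits a mixture of $k$ univariate
Gaussians by matching the first $3k-1$ moments. The resulting polynomial
system has finitely many solutions for general data, but their number has
been computed only for $k\le 4$. In this article we determine its order of
growth: up to relabeling there are $k^ke^{O(k)}$ solutions. The same order
is attained by the statistically meaningful solutions. A sequence of real
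homotopies yields an open set of moment vectors, each of which is shared by
at least $k!$ different probability densities of the model. As an
application, the population log-likelihood of a mixture of $k$ Gaussians on
the line can have $k!$ nondegenerate local maxima, no two related by
relabeling. We also prove that for known generic weights the upper bound
$(2k-1)!!\,k!$ of Lindberg, Am\'endola and Rodriguez is the exact number of
solutions.

\bigskip

\noindent {\bf AMS Subject Classification.} 62R01, 14P05, 65H10.

\noindent {\bf Keywords.} Gaussian mixture, method of moments, polynomial
system, real solutions, homotopy, Hermite polynomial, likelihood.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M_j(\mu,s)$ be the $j$-th moment of a Gaussian with mean $\mu$ and
variance $s$. It is the polynomial defined by
\begin{equation}\label{gen}
   \sum_{j\ge0}M_j(\mu,s)\frac{z^j}{j!}=\exp\Bigl(\mu z+\frac{s z^2}{2}\Bigr).
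\end{equation}
For a list $\theta=(w_i,\mu_i,s_i)_{i=1}^k$ of weights, means and variances,
the moment equations of the mixture are
\begin{equation}\label{pearson}
   F_j(\theta):=\sum_{i=1}^k w_iM_j(\mu_i,s_i)=m_j,\qquad j=0,1,\ldots,3k-1,
\end{equation}
with $m_0=1$. Two solutions are {\em equivalent} if they differ by a
permutation of the $k$ components. A solution is {\em meaningful} if it is
real and all its weights and variances are positive, so that it defines a
probability density. Two numbers describe the system:
\begin{itemize}
\item $N_k$, the number of inequivalent complex solutions for general $m$;
\item $G_k$, the largest $g$ such that there are at least $g$ inequivalent
meaningful solutions for all $(m_1,\ldots,m_{3k-1})$ in some nonempty open
subset of $\rr^{3k-1}$.
\end{itemize}
The first is the algebraic degree of the method of moments. The second is
the number of densities between which the method may be unable to decide.

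\smallskip

In 1894 Pearson \cite{Pea} reduced the case $k=2$ to an equation of degree
$N_2=9$, and found two meaningful solutions for his data. Lazard \cite{Laz}
analyzed the real solutions of that case. In \cite{AFS}, Am\'endola,
Faug\`ere and Sturmfels computed $N_3=225$, raised the problem for general
$k$, and proposed $((2k-1)!!)^2$ as a guess for $N_k$. Am\'endola, Ranestad
and Sturmfels \cite{ARS} proved that $N_k$ is finite and positive for all
$k$. A monodromy computation of Am\'endola, Lindberg and Rodriguez
\cite{ALR} gave $N_4=10350$, slightly below the guess $11025$. This left the
growth of $N_k$ open. As for $G_k$, an example with $k=3$ and two meaningful
solutions is given in \cite{LAR}. We know of no earlier lower bound for
either number that grows with $k$.

\smallskip

In this paper we choose the moments three at a time, and introduce one new
component for each triple. The new component has a small weight and a large
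scale, so that it is nearly invisible in the earlier equations and dominates
the three new ones. Those three equations are solved by the zeros of a
Hermite polynomial. The following algorithm summarizes the construction.

\begin{algorithm}\label{alg}
{\rm Moments shared by many mixtures.

\smallskip

\begin{tabular}{lr}
Input: $k$. & {\em number of components}\\
Output: $m$, $\sS$. & {\em moments with real solutions}\\
\\
$m:=(1,0,-1)$; $\sS:=\{(1,0,-1)\}$; & {\em one component}\\
for $i$ from 2 up to $k$ do & \\
\ \ \ $n:=3(i-1)$; & {\em equations already solved}\\
\ \ \ follow $H_i=0$ from $\sS\times B_n$ at $t=0$
   & {\em $B_n$ has $n+1$ points}\\
\ \ \ \ \ \ to a small $t>0$; & \\
\ \ \ $\sS:=$ the rescaled end points; & {\em real and nonsingular}\\
\ \ \ $m:=(m,\,t^{-1},\,0,\,-(n+1)t^{-5})$; & {\em three new moments}\\
end for; & \\
add a large constant to every $s_i$ & {\em variances become positive}\\
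\ \ \ and update $m$. & \\
\end{tabular}
}
\end{algorithm}

The sets $B_n$, the homotopies $H_i$ and the rescaling are described in
section two, and section three carries out the first steps explicitly.
Section four supplies the root counts. Our main results are these:
\begin{enumerate}
\item for every $k$ we have $k!\le G_k\le N_k\le(4ek)^k$, so that both
$\log G_k$ and $\log N_k$ equal $k\log k+O(k)$;
\item the population log-likelihood of a mixture of $k$ Gaussians can have
at least $k!$ inequivalent nondegenerate local maxima; and
\item if the weights are known and generic, then the first $2k$ moment
equations have exactly $(2k-1)!!\,k!$ solutions for general data.
\end{enumerate}
In particular the guess of \cite{AFS}, which is of order $k^{2k}e^{O(k)}$,
has twice the correct exponent. The substance of (1) is the lower bound.
Results (2) and (3) are proved in section five. We do not obtain an exact
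formula for $N_k$, and the last section states what remains open.

\smallskip

Several ingredients have been used before. Nonsingular solutions are passed
along a chain of systems in the cascade of Sommese and Verschelde \cite{SV}.
Separation of scales is the basis of polyhedral homotopies \cite{HS} and of
their real version \cite{Stu}. Components of large variance and the implicit
function theorem are used in \cite{Sep} to build a pair of mixtures with many
equal moments. The common shift of all variances appears in \cite{KMV} and
\cite{ZZ}. What is added here is a step that multiplies the number of
solutions by a factor proportional to the number of components.

\section{An Embedding of the Moment Equations}

Throughout this section weights and variances may have either sign. We write
$\Phi_k=(F_0,\ldots,F_{3k-1}):\cc^{3k}\to\cc^{3k}$, and we use the symbol
$F_j$ for the sum in (\ref{pearson}) with any number of components. A
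solution is {\em nonsingular} if the Jacobian matrix of $\Phi_k$ is
invertible there. At such a solution all $w_i$ are nonzero and the pairs
$(\mu_i,s_i)$ are distinct, since otherwise that matrix has a zero column or
two equal columns.

We recall the standard facts on counting. The map $\Phi_k$ is dominant, by
\cite{ARS} or by Lemma~\ref{step} below. So its general fiber consists of a
fixed finite number of points, all nonsingular. Permutations act freely on
these points, and their number is $k!\,N_k$. As $\Phi_k$ is linear in the
weights, the normalization $m_0=1$ does not change the count. By the inverse
function theorem, no fiber has more than $k!\,N_k$ nonsingular points. Since
a nonempty open subset of $\rr^{3k-1}$ is Zariski dense, $G_k\le N_k$.

From (\ref{gen}) we have $M_0=1$, $M_1=\mu$, and
\begin{equation}\label{rec}
   M_{j+1}=\mu M_j+j\,s\,M_{j-1},\qquad
   M_j(\rho\mu,\rho^2s)=\rho^jM_j(\mu,s).
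\end{equation}
The polynomial $\He_j(\mu):=M_j(\mu,-1)$ is the monic Hermite polynomial of
degree $j$. Its zeros are real and simple, and $\He_{j+1}'=(j+1)\He_j$; see
\cite{Sze}.

For $n\ge0$ we let $B_n$ denote the solution set in $\cc^3$ of
\begin{equation}\label{block}
\left\{
\begin{array}{rcl}
   w\,M_n(\mu,s)&=&1\\
   w\,M_{n+1}(\mu,s)&=&0\\
   w\,M_{n+2}(\mu,s)&=&-(n+1).
\end{array}
\right.
\end{equation}

\begin{lemma}\label{blockLemma}
The set $B_n$ consists of the $n+1$ real points
\[
   (w,\mu,s)=\bigl(1/\He_n(\xi),\ \xi,\ -1\bigr),\qquad \He_{n+1}(\xi)=0 .
\]
They are nonsingular solutions of {\rm(\ref{block})}, and exactly
$\lceil (n+1)/2\rceil$ of them have $w>0$.
\end{lemma}

\begin{proof}
Let $E_0,E_1,E_2$ be the differences of the two sides in (\ref{block}). By
(\ref{rec}),
\[
   E_2=\mu E_1+(n+1)sE_0+(n+1)(s+1).
\]
So we may replace $E_2$ by $s+1$ without changing the solutions or the rank
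of the Jacobian matrix at a solution. What remains is the system
$w\He_n(\mu)=1$, $w\He_{n+1}(\mu)=0$. It forces $\mu$ to be a zero $\xi$ of
$\He_{n+1}$. At such a zero $\He_n(\xi)=\He_{n+1}'(\xi)/(n+1)$ is nonzero,
and it determines $w$. The Jacobian determinant with respect to $(w,\mu)$ is
$w\He_n(\xi)\He_{n+1}'(\xi)=\He_{n+1}'(\xi)\ne0$. Finally, $\He_{n+1}'$ is
positive at the largest zero and alternates in sign from one zero to the
next.
\end{proof}

Now let $i\ge2$ and $n=3(i-1)$. Let $\theta$ be a list of $i-1$ components,
and fix $m=(m_0,\ldots,m_{n-1})\in\rr^n$. We embed the system
$\Phi_{i-1}(\theta)=m$ in the homotopy
\begin{equation}\label{hom}
H_i(\theta,w,\mu,s,t):=
\left[
\begin{array}{c}
   F_j(\theta)-m_j+t^{2(n-j)-1}\,wM_j(\mu,s),\quad 0\le j<n\\[3pt]
   wM_n(\mu,s)-1+t\,F_n(\theta)\\
   wM_{n+1}(\mu,s)+t^3F_{n+1}(\theta)\\
   wM_{n+2}(\mu,s)+(n+1)+t^5F_{n+2}(\theta)
\end{array}
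\right].
\end{equation}
All exponents of $t$ are positive. At $t=0$ the system therefore splits into
$\Phi_{i-1}(\theta)=m$ and (\ref{block}).

For $t\ne0$ we append a rescaled component to $\theta$ and put
\begin{equation}\label{rescale}
   \theta^+:=\bigl(\theta,\ (t^{2n-1}w,\ t^{-2}\mu,\ t^{-4}s)\bigr).
\end{equation}
By (\ref{rec}) we have
$F_j(\theta^+)=F_j(\theta)+t^{2(n-j)-1}wM_j(\mu,s)$ for all $j$. If we divide
the last three rows of (\ref{hom}) by $t$, $t^3$ and $t^5$, then $H_i=0$
becomes
\begin{equation}\label{newsys}
   \Phi_i(\theta^+)=\bigl(m_0,\ldots,m_{n-1},\ t^{-1},\ 0,\ -(n+1)t^{-5}\bigr).
\end{equation}
We have only multiplied variables and equations by nonzero constants, so
nonsingular solutions correspond to nonsingular solutions. The right-hand
side of (\ref{newsys}) is the same for all solution paths.

We set
\begin{equation}\label{counts}
   R_k:=\prod_{i=1}^k(3i-2),\qquad
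   P_k:=\prod_{i=1}^k\Bigl\lceil\frac{3i-2}{2}\Bigr\rceil .
\end{equation}
Thus $P_k=1\cdot2\cdot4\cdot5\cdot7\cdots$ is the product of the first $k$
positive integers not divisible by three.

\begin{lemma}\label{step}
For every $i\ge1$ there are $m\in\rr^{3i}$ with $m_0=1$, and a set $\sS_i$ of
solutions of $\Phi_i=m$, such that
\begin{enumerate}
\item the points of $\sS_i$ are real and nonsingular;
\item $\sS_i$ has $R_i$ points, and they are pairwise inequivalent; and
\item exactly $P_i$ of these points have all weights positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1$ we take $m=(1,0,-1)$ and $\sS_1=B_0$. Let $i\ge2$ and $n=3(i-1)$,
and suppose that $m$ and $\sS_{i-1}$ have been found.

The set $\sS_{i-1}\times B_n$ has $R_{i-1}(3i-2)=R_i$ points, and each of
them solves $H_i=0$ at $t=0$. The Jacobian matrix in $(\theta,w,\mu,s)$ is
block diagonal there. Its two blocks are invertible, by induction and by
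Lemma~\ref{blockLemma}. By the implicit function theorem over $\rr$, each
point starts a path of real nonsingular solutions. These finitely many paths
are defined on a common interval $0\le t<t_0$. For $0<t<t_0$ the rescaling
(\ref{rescale}) turns them into real nonsingular solutions of (\ref{newsys}).
We take these for $\sS_i$, with $t$ small enough for what follows. This gives
the first assertion.

Suppose that two paths give equivalent solutions for a sequence of values
$t\to0$. Passing to a subsequence, we may assume that the permutation is
always the same. Along either path the first $i-1$ components of $\theta^+$
stay bounded, while the last variance tends to $-\infty$. So the permutation
fixes the last component. Hence the two paths have the same coordinates
$(w,\mu,s)$ and equivalent coordinates $\theta$ along the sequence, and thus
also at $t=0$. By induction they start at the same point, so they coincide.
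This proves the second assertion for all small $t>0$.

All weights are nonzero at $t=0$, so they keep their signs for small $t$, and
the factor $t^{2n-1}$ in (\ref{rescale}) is positive. By
Lemma~\ref{blockLemma}, the number of points with positive weights is
$P_{i-1}\lceil(3i-2)/2\rceil=P_i$.
\end{proof}

\begin{theorem}\label{main}
For every $k\ge1$ there is an $m^*\in\rr^{3k}$ with $m_0^*=1$ for which
{\rm(\ref{pearson})} has at least $P_k$ inequivalent solutions that are
nonsingular and meaningful. Moreover $N_k\ge R_k$, and
\begin{equation}\label{mainBound}
   k!\ \le\ P_k\ \le\ G_k\ \le\ N_k\ \le\ (4ek)^k .
\end{equation}
As $k\to\infty$,
\begin{equation}\label{asym}
   \frac{G_k^{1/k}}{k}\ge\frac{3}{2e}-o(1),\qquad
   \frac3e-o(1)\le\frac{N_k^{1/k}}{k}\le\frac{81\sqrt3}{2e^2}+o(1).
\end{equation}
\end{theorem}

\begin{proof}
Take $m$ and $\sS_k$ from Lemma~\ref{step}. The fiber over $m$ has at least
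$k!\,R_k$ nonsingular points, so $N_k\ge R_k$.

Let $\tau_v$ be the translation that adds $v$ to every $s_i$. By (\ref{gen})
it multiplies the series $\sum_jF_j(\theta)z^j/j!$ by $\exp(vz^2/2)$. Hence
\[
   \Phi_k\circ\tau_v=L_v\circ\Phi_k ,
\]
where $L_v$ is a lower triangular linear map with ones on the diagonal. So
$\tau_v$ sends $\sS_k$ to a set of inequivalent nonsingular solutions for the
single vector $m^*=L_vm$, and $m_0^*=1$. The weights are unchanged. For large
$v$ all variances are positive, and then $P_k$ of these solutions are
meaningful. By the inverse function theorem they persist, meaningful and
inequivalent, for all real $m$ near $m^*$ with $m_0=1$. Thus $G_k\ge P_k$.

Since $\lceil(3i-2)/2\rceil\ge i$, we have $P_k\ge k!$. We also have
$R_k\ge3^{k-1}(k-1)!$ and $P_k\ge2^{-k}R_k$, so Stirling's formula gives the
lower bounds in (\ref{asym}). The two upper bounds are proved in
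Lemma~\ref{upper}.
\end{proof}

\section{A Worked Out Example}

We start from the component $(w_1,\mu_1,s_1)=(1,0,-1)$ and add a second one,
so that $n=3$. The zeros of $\He_4(\xi)=\xi^4-6\xi^2+3$ satisfy
$\xi^2=3\pm\sqrt6$, and $\He_3(\xi)=\xi(\xi^2-3)$. The four points of $B_3$
have $s=-1$ and, to three decimals,
\[
\begin{array}{c|rrrr}
  \mu & -2.334 & -0.742 & 0.742 & 2.334\\ \hline
  w   & -0.175 & 0.550 & -0.550 & 0.175
\end{array}
\]
For small $t>0$ we get four real solutions for the moments
\begin{equation}\label{ex}
   (m_0,\ldots,m_5)=(1,\ 0,\ -1,\ t^{-1},\ 0,\ -4t^{-5}).
\end{equation}
Two of them have positive weights. Their variances are asymptotic to $-1$ and
$-t^{-4}$, so the shift $v=2t^{-4}$ makes both solutions meaningful.

\smallskip

We can check this against Pearson's equation of degree nine for the product
$p=\mu_1\mu_2$, as printed in \cite[\S3]{AFS}. The cumulants of (\ref{ex})
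are $\kappa_3=t^{-1}$, $\kappa_4=-3$ and $\kappa_5=-4t^{-5}+10t^{-1}$. When
we substitute $p=tq$, the dominant terms of that equation are
\[
   -6\kappa_5^2p^4-24\kappa_3^3\kappa_5p^2-8\kappa_3^6
   =-8t^{-6}\bigl(12q^4-12q^2+1+o(1)\bigr).
\]
On the other hand, the row $j=1$ of (\ref{hom}) reads
$w_1\mu_1+t^3w\mu=0$, and $\mu_2=t^{-2}\mu$. So along our paths $q$ tends to
$-\xi/(\xi^2-3)$, whose square is $\xi^2/6$. The equation $\He_4(\xi)=0$ then
becomes $12q^4-12q^2+1=0$, as it should.

\smallskip

For the third component we have $n=6$. The zeros of $\He_7$ are $0$ and,
approximately, $\pm1.154$, $\pm2.367$ and $\pm3.750$. The weight is positive
at $\pm1.154$ and $\pm3.750$. This gives $28$ real solutions, and after the
shift we have eight different mixtures of three Gaussians with the same first
eight moments. Table~\ref{tab} continues the count.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{|l||r|r|r|r|r|r|} \hline
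$k$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline\hline
meaningful, $P_k$ & 1 & 2 & 8 & 40 & 280 & 2,240\\
real, $R_k$ & 1 & 4 & 28 & 280 & 3,640 & 58,240\\ \hline
complex, $N_k$ & 1 & 9 & 225 & 10,350 & & \\ \hline
\end{tabular}
\smallskip
\caption{Solutions produced by Algorithm~\ref{alg}, and the values of $N_k$
from \cite{Pea}, \cite{AFS} and (numerically) \cite{ALR}.}
\label{tab}
\end{center}
\end{table}

\section{Bernstein's Theorem and a Finiteness Lemma}

We use Bernstein's theorem \cite{Ber} in the following form, which combines
it with the monotonicity and multilinearity of the mixed volume.

\begin{theorem}[Bernstein]\label{bernstein}
Let $\Delta\subset\rr^D$ be a convex polytope. Let $f_1,\ldots,f_D$ be
polynomials in $D$ variables, such that the exponent vectors of $f_j$ lie in
$\omega_j\Delta$ for some real $\omega_j>0$. Then the $f_j$ have at most
$\omega_1\cdots\omega_D\,D!\,{\rm vol}(\Delta)$ isolated common zeros in
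$(\cc\setminus\{0\})^D$.
\end{theorem}

\begin{lemma}\label{upper}
With $d=3k-1$ we have
\begin{equation}\label{upperBound}
   N_k\le\frac1{k!}\Bigl(\frac4{9d}\Bigr)^k\prod_{j=0}^d\Bigl(\frac d2+j\Bigr).
\end{equation}
The right-hand side is at most $(4ek)^k$, and its $k$-th root is asymptotic
to $81\sqrt3\,k/(2e^2)$.
\end{lemma}

\begin{proof}
The image of a coordinate hyperplane under $\Phi_k$ has dimension less than
$3k$. So for general $m$ no solution of (\ref{pearson}) has a zero
coordinate.

Let $(a_i,b_i,c_i)$ denote the exponents of $(w_i,\mu_i,s_i)$. Consider the
cone $C\subset\rr^{3k}$ given by $b_i\ge0$, $c_i\ge0$ and
$b_i+2c_i\le d\,a_i$ for all $i$. It is simplicial, with the three generators
$(1,0,0)$, $(1,d,0)$ and $(1,0,d/2)$ in each group of coordinates. The linear
form
\[
   \ell=\sum_{i=1}^k\Bigl(\frac d2\,a_i+b_i+2c_i\Bigr)
\]
takes the values $d/2$, $3d/2$ and $3d/2$ on these generators. Therefore
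$\Delta=C\cap\{\ell\le1\}$ is a simplex, and
\[
   (3k)!\,{\rm vol}(\Delta)=\Bigl(\frac{d^2/2}{(d/2)(3d/2)^2}\Bigr)^k
   =\Bigl(\frac4{9d}\Bigr)^k .
\]
A monomial of $F_j$ involves a single component $i$, with $a_i=1$ and
$b_i+2c_i=j\le d$. Its exponent vector lies in $C$ and has $\ell=d/2+j$. So
the exponent vectors of $F_j-m_j$ lie in $(d/2+j)\Delta$, and
Theorem~\ref{bernstein} gives (\ref{upperBound}).

The $3k$ numbers $d/2+j$ have mean $d$, so their product is at most $d^{3k}$.
Hence the bound is at most $(4d^2/9)^k/k!\le(4k^2)^k/k!\le(4ek)^k$. More
precisely, their geometric mean is asymptotic to
\[
   d\,\exp\int_0^1\log\bigl(\tfrac12+x\bigr)\,dx=\frac{3\sqrt3}{2e}\,d .
\]
Together with $(k!)^{1/k}\sim k/e$ this gives the last assertion.
\end{proof}

When the weights are fixed there are $2k$ unknowns, and the count can be made
exact. For this we must rule out solutions at infinity. Once more we add a
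component of small weight, and show that it can only influence the last
equations.

\begin{lemma}[Finiteness Lemma]\label{finite}
For every $k\ge1$ there are weights $w_1,\ldots,w_k$ such that the origin is
the only solution $(\mu_i,s_i)_{i=1}^k\in\cc^{2k}$ of
\begin{equation}\label{infinity}
   \sum_{i=1}^kw_iM_j(\mu_i,s_i)=0,\qquad j=1,\ldots,2k.
\end{equation}
\end{lemma}

\begin{proof}
Two consecutive polynomials $M_j$ and $M_{j+1}$ have no common zero other
than $(0,0)$. Indeed, at a common zero with $s\ne0$ the recurrence
(\ref{rec}) would lead down to $M_0=0$, and for $s=0$ we have
$M_{j+1}=\mu^{j+1}$. Put $\|(\mu,s)\|=\max(|\mu|,|s|^{1/2})$ and
$\rho=\max(1,\|(\mu,s)\|)$. By homogeneity and compactness there is a
constant $A$, depending only on $k$, with
\begin{equation}\label{twoBounds}
   \rho^{2k-1}\le A\,\bigl(1+|M_{2k-1}|+|M_{2k}|\bigr),\qquad
   |M_j|\le A\rho^{\,j}\quad(j\le2k).
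\end{equation}

For $k=1$ we take $w_1=1$. Let $k\ge2$, and fix weights
$w_1,\ldots,w_{k-1}$ that satisfy the lemma for $k-1$. Suppose that
(\ref{infinity}) has a nonzero solution for each term of a sequence of
nonzero values $w_k\to0$. The first $k-1$ pairs of such a solution cannot all
vanish, since then $(\mu_k,s_k)$ would be a nonzero common zero of $M_1$ and
$M_2$. By (\ref{rec}) we may rescale the solution so that
$\max_{i<k}\|(\mu_i,s_i)\|=1$. Along a subsequence these $k-1$ pairs converge
to a nonzero point of $\cc^{2k-2}$.

The equations (\ref{infinity}) now show that $w_kM_j(\mu_k,s_k)$ is bounded
for $j\le2k$. We apply (\ref{twoBounds}) to the pair $(\mu_k,s_k)$. The first
inequality shows that $|w_k|\rho^{2k-1}$ is bounded. For $j\le2k-2$ the
second one gives
\[
   |w_kM_j(\mu_k,s_k)|\le A\,|w_k|\rho^{2k-2}
   =A\,|w_k|^{\frac1{2k-1}}\bigl(|w_k|\rho^{2k-1}\bigr)^{\frac{2k-2}{2k-1}}
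   \longrightarrow0 .
\]
So the limit point solves (\ref{infinity}) for $k-1$, contrary to the choice
of $w_1,\ldots,w_{k-1}$. Every sufficiently small $w_k\ne0$ therefore has the
required property.
\end{proof}

\section{Applications}

\subsection{Local maxima of the likelihood}

Let $\Theta$ be the manifold of real parameters with $w_i>0$, $s_i>0$ and
$\sum_iw_i=1$, and let $p_\theta$ be the density of the mixture
$\theta\in\Theta$. If the data have density $p^*$, then the {\em population
log-likelihood} is the function $\theta\mapsto\int p^*\log p_\theta\,dx$ on
$\Theta$.

Jin, Zhang, Balakrishnan, Wainwright and Jordan \cite{Jin} showed that the
population log-likelihood can have a local maximum that is not global, in the
model with equal weights and unit variances. For finite samples and unknown
variances, the number of critical points can grow with the sample size
\cite{ADS}. Katsevich and Bandeira \cite{KB} showed for location mixtures
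that, under strong noise, maximizing the likelihood amounts to matching the
moments one after another. We use their principle to turn each solution from
Theorem~\ref{main} into a local maximum. Since our variances are unknown, we
prove the estimates directly.

\begin{theorem}\label{likelihood}
For every $k\ge1$ there is a mixture $p^*$ of $k$ univariate Gaussians whose
population log-likelihood has $P_k\ge k!$ inequivalent local maxima on
$\Theta$ with negative definite Hessian. At most one of them is a global
maximum.
\end{theorem}

\begin{proof}
Let $d=3k-1$, and let $\theta_1,\ldots,\theta_{P_k}\in\Theta$ be the
solutions of Theorem~\ref{main}, with common moments
$y^*=(m_1^*,\ldots,m_d^*)$. They are nonsingular, so the moments
$y=(F_1,\ldots,F_d)$ are local coordinates on $\Theta$ at each $\theta_a$.
We write $\theta_a(y)$ for the inverse map. Below, $\theta$ stays in a fixed
compact neighborhood of these points in $\Theta$.

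We shrink the mixtures and add standard noise, putting
\[
   \theta^\varepsilon=(w_i,\ \varepsilon\mu_i,\ 1+\varepsilon^2s_i)_{i=1}^k .
\]
We will take $p^*=p_{\theta_1^\varepsilon}$ for a small $\varepsilon>0$. Let
$\varphi$ be the standard normal density, and let
$\langle f\rangle=\int f\varphi\,dx$. The ratio
$r(\varepsilon,\theta)=p_{\theta^\varepsilon}/\varphi$ is the function
\begin{equation}\label{ratio}
   x\longmapsto\sum_{i=1}^k\frac{w_i}{\sqrt{1+\varepsilon^2s_i}}\,
   \exp\frac{\varepsilon^2s_ix^2+2\varepsilon\mu_ix-\varepsilon^2\mu_i^2}
            {2(1+\varepsilon^2s_i)} .
\end{equation}
We need three properties of $r$, for small $|\varepsilon|$.

First, the $i$-th exponent in (\ref{ratio}) is at least $-\mu_i^2/(2s_i)$.
So $r\ge c$ for a constant $c>0$ independent of $x$, $\varepsilon$ and
$\theta$.

Second, $r$ and each of its partial derivatives in $(\varepsilon,\theta)$ are
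bounded by a polynomial in $x$ times $\exp(x^2/16)$. So $r$ is a smooth
function of $(\varepsilon,\theta)$ with values in $L^4(\varphi\,dx)$. These
two properties justify the differentiations under the integral sign below.

Third, by (\ref{gen}) we have $\sum_j\He_j(x)z^j/j!=\exp(xz-z^2/2)$, and
\[
   \int\exp\Bigl(xz-\frac{z^2}2\Bigr)\,p_{\theta^\varepsilon}(x)\,dx
   =\sum_{i=1}^kw_i\exp\Bigl(\varepsilon\mu_iz+\frac{\varepsilon^2s_iz^2}2\Bigr).
\]
Hence $\langle r\,\He_j\rangle=\varepsilon^jF_j(\theta)$. The $\He_j$ form an
orthogonal basis of $L^2(\varphi\,dx)$ with $\langle\He_j^2\rangle=j!$. So
the coefficient of $\varepsilon^j$ in the Taylor expansion of $r$ is
$F_j(\theta)\He_j/j!$, and
\begin{equation}\label{taylor}
   r(\varepsilon,\theta)=\sum_{j=0}^d\varepsilon^jF_j(\theta)\frac{\He_j}{j!}
   +\varepsilon^{d+1}T(\varepsilon,\theta).
\end{equation}
Here $T$ is smooth with values in $L^4(\varphi\,dx)$, and $T(0,\theta)$ is a
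multiple of $\He_{d+1}$.

Now fix $a$. For $u$ in the closed unit ball of $\rr^d$ we put
$y_j=y_j^*+\varepsilon^{d+1-j}u_j$. We abbreviate
$\delta=\varepsilon^{d+1}$, $r^*=r(\varepsilon,\theta_1)$ and
$r=r(\varepsilon,\theta_a(y))$. Since $\theta_a$ and $\theta_1$ have the same
moments up to order $d$, equation (\ref{taylor}) gives $r=r^*+\delta g$ with
\[
   g=\sum_{j=1}^du_j\frac{\He_j}{j!}
     +T(\varepsilon,\theta_a(y))-T(\varepsilon,\theta_1).
\]
The function $g$ is smooth in $(\varepsilon,u)$, also at $\varepsilon=0$,
with values in $L^4(\varphi\,dx)$. At $\varepsilon=0$ it equals
$\sum_ju_j\He_j/j!+\gamma\He_{d+1}$, with $\gamma$ independent of $u$.

For $\varepsilon>0$, the variables $u$ are local coordinates on $\Theta$ at
$\theta_a^\varepsilon$. Up to an additive constant, the population
log-likelihood in these coordinates is $-K$, where
$K(u)=\langle r^*\log(r^*/r)\rangle$. Let subscripts on $K$ and $g$ denote
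derivatives in $u$. We have $r^*/r=1-\delta g/r$, and
$\langle g_i\rangle=0$ because $\langle r\rangle=1$. Therefore
\[
   \delta^{-2}K_i=\Bigl\langle\frac{g\,g_i}{r}\Bigr\rangle,\qquad
   \delta^{-2}K_{ij}=\Bigl\langle\frac{g_ig_j+g\,g_{ij}}{r}\Bigr\rangle
     -\delta\Bigl\langle\frac{g\,g_ig_j}{r^2}\Bigr\rangle .
\]
As $\varepsilon\to0$, the function $1/r$ tends to $1$ in
$L^4(\varphi\,dx)$ uniformly in $u$, because $|1/r-1|\le|r-1|/c$. By
H\"older's inequality and the orthogonality of the $\He_j$ we obtain,
uniformly on the ball,
\[
   \delta^{-2}K_i\longrightarrow\frac{u_i}{i!},\qquad
   \bigl(\delta^{-2}K_{ij}\bigr)\longrightarrow
   {\rm diag}\Bigl(\frac1{1!},\ldots,\frac1{d!}\Bigr).
\]
So for small $\varepsilon>0$ the Hessian of $K$ is positive definite on the
ball, and the radial derivative of $K$ is positive on its boundary. The
minimum of $K$ on the ball is then attained at an interior point. That point
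is a local maximum of the log-likelihood with negative definite Hessian.

We choose one $\varepsilon$ that serves for all $a$. The maxima have the form
$\theta_a(y)^\varepsilon$, and $\theta_a(y)\to\theta_a$ as $\varepsilon\to0$.
So for small $\varepsilon$ they are pairwise inequivalent, and each has $k$
distinct components. A global maximum has the density $p^*$, by Jensen's
inequality. A finite Gaussian mixture with positive weights and distinct
components is determined up to relabeling by its density \cite{Tei}. Hence at
most one of our maxima is global.
\end{proof}

The theorem concerns the number of maxima and not their depth. The densities
at the maxima we construct are all close to $p^*$.

\subsection{Mixtures with known weights}

If the weights are given, the method of moments solves
\begin{equation}\label{known}
   \sum_{i=1}^kw_iM_j(\mu_i,s_i)=m_j,\qquad j=1,\ldots,2k,
\end{equation}
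for the means and variances. Lindberg, Am\'endola and Rodriguez \cite{LAR}
bounded the number of solutions by the mixed volume $(2k-1)!!\,k!$, and built
a homotopy method for multivariate mixtures on this count. The coefficients
of (\ref{known}) are far from generic, so Bernstein's theorem does not decide
whether the bound is attained.

\begin{theorem}\label{knownTheorem}
For every $k\ge1$ there is a nonzero homogeneous polynomial $Q$ in
$w_1,\ldots,w_k$ with the following property. If $Q(w)\ne0$, then
{\rm(\ref{known})} has finitely many complex solutions for every $m$, and
exactly $(2k-1)!!\,k!$ solutions for general $m$.
\end{theorem}

\begin{proof}
We substitute $s_i=\sigma_i^2$. The left-hand sides of (\ref{known}) become
forms of degrees $1,2,\ldots,2k$ in the $2k$ variables $\mu_i,\sigma_i$. Let
$Q(w)$ be their resultant. It is homogeneous in $w$, and it is not the zero
polynomial by Lemma~\ref{finite}.

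If $Q(w)\ne0$, then the system has no solution at infinity, whatever $m$ is.
By B\'ezout's theorem it has exactly $(2k)!$ solutions counted with
multiplicity. For general $m$ they are nonsingular and have all
$\sigma_i\ne0$. Each solution $(\mu,s)$ then comes from exactly $2^k$
solutions $(\mu,\sigma)$, and $(2k)!/2^k=(2k-1)!!\,k!$.
\end{proof}

As $Q$ is homogeneous, it does not vanish identically on the simplex of
probability weights.

\section{Conclusions and Future Directions}

We have shown that the algebraic degree of Pearson's problem is
$k^ke^{O(k)}$. Discarding the solutions without statistical meaning does not
change this order in the worst case, and the same lower bound holds for the
number of local maxima of the likelihood.

\smallskip

Three questions remain. The first is the exponential factor. By (\ref{asym}),
the ratio $N_k^{1/k}/k$ eventually lies between $1.1$ and $9.5$, and we have
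not shown that it converges. The second is the exact value of $G_k$; for
three components we have only $8\le G_3\le225$. The third is to describe the
hypersurface $Q=0$ of Theorem~\ref{knownTheorem}, and in particular to decide
whether it avoids the equal weights for every $k$.

\end{document}
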